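\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Large-time behavior of solutions of parabolic equations on the
real line with stable limits at infinity:\\ a short proof of quasiconvergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a bounded solution of $u_t=u_{xx}+f(u)$ on the real line, where
$f$ is locally Lipschitz and has nondegenerate zeros. Pauthier and
Pol\'a\v{c}ik proved that if $u(\cdot,0)$ has the same limit at $\pm\infty$,
and this limit is not an unstable zero of $f$, then all locally uniform limit
profiles of $u$ as $t\to\infty$ are steady states. We give a short proof of
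their theorem under the same hypotheses. A zero number argument shows that
$u$ converges to a stable constant along every ray $x=ct$ with small
$c\ne0$. A weighted energy identity then shows that $u_t$ is square
integrable between two such rays. No classification of entire solutions is
needed.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background}

We study bounded solutions of the problem
\begin{align}
u_t&=u_{xx}+f(u), && x\in\R,\ t>0,\label{eq}\\
u(x,0)&=u_0(x), && x\in\R,\label{ic}
\end{align}
with $f$ locally Lipschitz and $u_0$ bounded and continuous. Their large-time
behavior in bounded intervals is described by the set
\[
\omega(u):=\{\varphi:\ u(\cdot,t_n)\to\varphi\text{ in }L^\infty_{loc}(\R)
\text{ for some }t_n\to\infty\}.
\]
One calls $u$ \emph{quasiconvergent} if every element of $\omega(u)$ is a
steady state of \eqref{eq}.

The set $\omega(u)$ always contains a steady state \cite{GS}, but it may
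contain other functions too, even when $u_0(\pm\infty)=0$ \cite{P1}.
Quasiconvergence is known for nonnegative localized data \cite{DM,MP1,MP2}
and for front-like data \cite{P2}. Pauthier and Pol\'a\v{c}ik examined general
data with limits at $\pm\infty$. They treated distinct limits in \cite{PP1},
and equal limits in \cite{PP2,PP3}.

The main theorem of \cite{PP2} covers every common limit other than an
unstable zero of $f$. Its proof classifies, through a long case analysis, the
entire solutions whose spatial trajectories lie between two chains of steady
states. It then applies chain recurrence to a Morse decomposition of
$\omega(u)$. Convergence theorems from \cite{FM,GS,MP1,PP1} are used along the
way. A different route is due to Risler \cite{R1,R2}, who obtains by
variational methods a complete description of the solutions of gradient
systems that are stable at infinity. That description requires a $C^2$
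potential and generic hypotheses not assumed in \cite{PP2}.

Here we prove the theorem of \cite{PP2} without using any of these results.
Our tools are the zero number, the maximum principle, interior parabolic
estimates, and elementary facts about planar differential equations.

\subsection{Standing hypotheses}

Throughout, $f$ is locally Lipschitz and satisfies the condition imposed in
\cite{PP2}:
\begin{description}
\item[(ND)] Near each of its zeros, $f$ is of class $C^1$ and $f'\ne0$.
\end{description}
A zero of $f$ is \emph{stable} if $f'<0$ there, and \emph{unstable} if
$f'>0$. By (ND), a bounded interval contains finitely many zeros, and the two
types alternate. We write $F(s):=\int_0^s f(r)\,dr$.

\subsection{Quasiconvergence theorems}

The \emph{trajectory} of a steady state $\varphi$ is its orbit
$\{(\varphi(x),\varphi'(x)):x\in\R\}$ for the equation
$\varphi''+f(\varphi)=0$. A nonconstant steady state is a \emph{ground state}
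if this orbit is homoclinic, and a \emph{standing wave} if it is heteroclinic.
Removing all nonstationary periodic orbits from the plane leaves a set whose
connected components are called \emph{chains}.

The following is \cite[Theorem 1.1]{PP2}, together with the refinement in
\cite[Remark 1.2]{PP2}.

\begin{theorem}\label{thm1}
Assume that $u_0(-\infty)=u_0(+\infty)=\theta_0$, where either
$f(\theta_0)\ne0$ or $\theta_0$ is a stable zero of $f$. If the solution $u$
of \eqref{eq}, \eqref{ic} is bounded, then it is quasiconvergent. Moreover,
each element of $\omega(u)$ is a constant, a ground state, or a standing wave,
and the trajectories of all these elements lie in a single chain.
\end{theorem}

Our proof uses only the following consequence of the assumption on $u_0$. It
is the condition that defines bistable solutions in \cite{R1,R2}.
\begin{description}
\item[(SI)] There are stable zeros $\theta^-,\theta^+$ of $f$, possibly equal,
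such that
\[
\lim_{t\to\infty}\ \limsup_{x\to\pm\infty}|u(x,t)-\theta^\pm|=0.
\]
\end{description}

\begin{theorem}\label{thm2}
Let $u$ be a bounded solution of \eqref{eq} satisfying {\rm(SI)}. Then there
is $c>0$ such that
\begin{equation}\label{diss}
\int_1^\infty\!\!\int_{-ct}^{ct}u_t^2\,dx\,dt<\infty,
\end{equation}
and all conclusions of Theorem \ref{thm1} hold.
\end{theorem}

If $\theta_0$ is an unstable zero, quasiconvergence fails in general. The
separate theorems of \cite{PP2,PP3} on that case are not treated here.

\subsection{Moving frames and energy}

A zero number argument in the original frame meets an obstacle. An open set
of periodic steady states oscillate about the limit of $u$ at infinity, and
each of them intersects $u(\cdot,t)$ infinitely often. In a frame moving with
speed $c\ne0$ the obstacle disappears. The steady states then solve a damped
equation, and only those on finitely many orbits come close to $\theta^\pm$
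at $\pm\infty$. It follows quickly that $u$ is quasiconvergent in every such
frame. For small $c$ the limit profiles must be stable constants, so $u$
converges exponentially along two rays $x=\pm ct$. Between these rays we use
the energy of a frame with speed $\e>0$, and then let $\e\to0$.

Several ingredients have earlier sources. Intersection comparison with
solutions of the traveling wave equation is central to \cite{P2}; see also
\cite{DGM,MP2}. The persistence of multiple zeros under perturbation comes
from \cite[Lemma 2.6]{DM}; we need only an elementary case, which we prove.
Small periodic steady states are used to exclude unstable constants in
\cite[Section 3]{PP2}. The weighted energy goes back to \cite{FM}. Our last
step is a version of Risler's principle \cite{R1,R2} that the energy stays
bounded below, and the solution relaxes, when no invasion at positive speed
occurs.

Section \ref{prelim} contains standard facts. The behavior of $u$ along rays
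is established in Section \ref{rays}, and both theorems are proved in Section
\ref{proofs}.

\section{Preliminaries}\label{prelim}

In this section and the next, $u$ is a bounded solution satisfying (SI). We
fix $M>\sup|u|$ and denote by $\cB$ the finite set of unstable zeros of $f$ in
$(-M,M)$.

\subsection{Regularity and limit profiles}

By interior parabolic estimates, $u_x$, $u_{xx}$, $u_t$ are uniformly H\"older
continuous on $\R\times[1,\infty)$ and bounded there by a constant $K$. The
same estimates, applied to difference quotients in $t$, show that $u_{xt}$
exists and is continuous. If $t_n\to\infty$ and $x_n\in\R$, a subsequence of
$u(\cdot+x_n,\cdot+t_n)$ converges to a solution of \eqref{eq} on $\R^2$. The
convergence is locally uniform and includes the derivatives $\partial_x$,
$\partial_x^2$, $\partial_t$.

For $c\in\R$, let $\omega_c(u)$ be the set of all locally uniform limits of
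$u(\cdot+ct_n,t_n)$ with $t_n\to\infty$. Thus $\omega_0(u)=\omega(u)$. Being
the limit set of a continuous, relatively compact curve in $C^1_{loc}(\R)$,
the set $\omega_c(u)$ is nonempty and connected in that space.

\subsection{Zero number}

The difference of two bounded solutions of \eqref{eq} solves
\begin{equation}\label{lin}
w_t=w_{xx}+q(x,t)w,\qquad q\in L^\infty.
\end{equation}
The next lemma is Angenent's theorem \cite{A}, after a change of variables
that fixes the endpoints. A zero is \emph{multiple} if $w_x$ also vanishes
there, and \emph{simple} otherwise.

\begin{lemma}\label{zero}
Let $a(t)<b(t)$ be affine functions on an open interval. Let $w$ solve
\eqref{lin} for $a(t)\le x\le b(t)$, and assume that $w(a(t),t)$ and
$w(b(t),t)$ never vanish. Then the number $z(t)$ of zeros of $w(\cdot,t)$ in
$(a(t),b(t))$ is finite and nonincreasing. If $w(\cdot,t_0)$ has a multiple
zero, then $z(t_1)>z(t_2)$ whenever $t_1<t_0<t_2$.
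\end{lemma}

\subsection{Phase plane of the traveling wave equation}

The function $\phi(x-ct)$ solves \eqref{eq} exactly when
\begin{equation}\label{ode}
\phi''+c\phi'+f(\phi)=0.
\end{equation}
For such $\phi$,
\begin{equation}\label{ham}
\bigl(\tfrac12\phi'^2+F(\phi)\bigr)'=-c\,\phi'^2.
\end{equation}
By a \emph{wave of speed $c$} we mean a solution $\phi$ of \eqref{ode} on an
open interval $I$, with $|\phi|<M$ in $I$ and $|\phi|=M$ at each finite
endpoint of $I$. Any data $(\phi(x_0),\phi'(x_0))\in(-M,M)\times\R$ determine
a unique wave. We call a wave \emph{admissible} if
\[
\liminf_{x\to\pm\infty}|\phi(x)-\theta^\pm|>0
\]
at each infinite end $\pm\infty$ of $I$.

\begin{lemma}\label{plane}
Let $c\ne0$.
\begin{itemize}
\item[(i)] If $\phi$ is a wave, then at each infinite end of $I$ the pair
$(\phi,\phi')$ converges to a point $(\zeta,0)$ with $f(\zeta)=0$.
\item[(ii)] For each $x_0$, the data $(\phi(x_0),\phi'(x_0))$ of admissible
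waves are dense in $(-M,M)\times\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\phi'+c\phi$ has bounded derivative, and $|\phi'|\le2M$ at
some point of every unit subinterval of $I$. Hence $\phi'$ is bounded. By
\eqref{ham} and LaSalle's principle, the limit set of the orbit consists of
equilibria. It is connected and finite, so it is a point.

(ii) By (i), the orbit of a nonadmissible wave lies in the stable manifold of
$(\theta^+,0)$ or in the unstable manifold of $(\theta^-,0)$. These equilibria
are hyperbolic saddles, because $f'(\theta^\pm)<0$. Each of the two manifolds
therefore consists of three orbits and has measure zero.
\end{proof}

\section{Behavior of the solution along rays}\label{rays}

The goal of this section is the following result.

\begin{proposition}\label{prop}
There are stable zeros $\gamma^\pm$ of $f$ and constants $c,\mu,C>0$ with the
following properties.
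\begin{itemize}
\item[(i)] For each $\sigma\in(0,c)$ and all sufficiently large $t$,
\[
F(u(x,t))\le F(\gamma^\pm)\qquad(\sigma t\le\pm x\le ct).
\]
\item[(ii)] For all $t\ge1$,
\[
|u(\pm ct,t)-\gamma^\pm|+|u_x(\pm ct,t)|\le Ce^{-\mu t}.
\]
\end{itemize}
\end{proposition}

\subsection{Quasiconvergence in moving frames}

\begin{lemma}\label{finite}
Let $\phi:I\to\R$ be an admissible wave of speed $c\in\R$. For all
sufficiently large $t$, the zeros of $u(\cdot+ct,t)-\phi$ in $I$ are simple,
and their number is finite and independent of $t$.
\end{lemma}

\begin{proof}
The difference does not vanish at a finite endpoint of $I$, since $|u|<M$. By
(SI) and admissibility, there is $T\ge1$ such that for each $t\ge T$ it stays
away from zero near the infinite ends of $I$. As $u_t$ is bounded, this holds
uniformly for $t$ in any compact interval $[T,T']$. Thus Lemma \ref{zero}
applies on $(T,T')$ to $u(x,t)-\phi(x-ct)$, in a bounded moving interval that
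contains all the zeros. Since $T'$ is arbitrary, the number of zeros is finite
and nonincreasing for $t>T$, and it drops at every multiple zero. It can drop
only finitely many times.
\end{proof}

Each constant $\beta\in\cB$ is an admissible wave of speed $0$. Hence there is
$N$ such that
\begin{equation}\label{N}
\#\{x\in\R:\ u(x,t)\in\cB\}\le N\quad\text{for all large }t.
\end{equation}

\begin{lemma}\label{moving}
If $c\ne0$, then every $\varphi\in\omega_c(u)$ solves \eqref{ode}.
\end{lemma}

\begin{proof}
Choose $t_n\to\infty$ such that the functions
\[
v_n(x,t):=u\bigl(x+c(t+t_n),\,t+t_n\bigr)
\]
converge locally uniformly to a solution $V$ of $V_t=V_{xx}+cV_x+f(V)$ with
$V(\cdot,0)=\varphi$. We must show that $V_t(\cdot,0)\equiv0$. Suppose that
$V_t(x_0,0)>0$ for some $x_0$; the other sign is handled symmetrically.

Let $\phi$ be the wave of speed $c$ with the same value and slope at $x_0$ as
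$\varphi$, and put $w:=V-\phi$. At $(x_0,0)$ we have
\[
w=w_x=0,\qquad w_{xx}=w_t=V_t>0.
\]
So on a small compact interval $J$ centered at $x_0$ we have $w_t(\cdot,0)>0$,
and $w(\cdot,0)>0$ except at $x_0$. For small $s>0$ it follows that
\begin{equation}\label{open}
w(x_0,-s)<0,\qquad
w>0\ \text{ on }\ (J\times\{s\})\cup(\partial J\times[-s,s]).
\end{equation}
These inequalities survive uniformly small perturbations of $w$ on
$J\times[-s,s]$. By Lemma \ref{plane}(ii) and continuous dependence on data,
there is an admissible wave $\tilde\phi$ such that \eqref{open} holds for
$v_n-\tilde\phi$, for all large $n$. The continuous function
$t\mapsto\min_J\,(v_n(\cdot,t)-\tilde\phi)$ then vanishes at some
$s_n\in(-s,s)$, and the minimum is attained in the interior of $J$. Therefore
$u(\cdot+ct,t)-\tilde\phi$ has a multiple zero at the times
$t=t_n+s_n\to\infty$. This contradicts Lemma \ref{finite}.
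\end{proof}

\subsection{Limit profiles in slow frames}

\begin{lemma}\label{crit}
Let $c\in\R$. A nonconstant solution $\varphi$ of \eqref{ode} that belongs to
$\omega_c(u)$ has at most $N+1$ critical points.
\end{lemma}

\begin{proof}
At a critical point, $\varphi''=-f(\varphi)\ne0$, by uniqueness for
\eqref{ode}. Hence the critical points form a discrete set. Between two
consecutive ones, $\varphi$ runs monotonically between a local minimum value
$a$ and a local maximum value $b>a$, and $f(a)<0<f(b)$. There is an unstable
zero $\beta\in(a,b)$, and $\varphi-\beta$ changes sign between the two
critical points. Any finite number of these sign changes is inherited by
$u(\cdot+ct_n,t_n)$ for large $n$, when this sequence converges to $\varphi$.
By \eqref{N}, there are at most $N$ pairs of consecutive critical points.
\end{proof}

\begin{lemma}\label{slow}
There is $c_0>0$ such that for $0<|c|<c_0$ the function $u(ct,t)$ converges,
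as $t\to\infty$, to a stable zero of $f$.
\end{lemma}

\begin{proof}
Let $c\ne0$ and $\varphi\in\omega_c(u)$. By Lemma \ref{moving}, $\varphi$
solves \eqref{ode}. If it is nonconstant, then by Lemma \ref{crit} it has at
most $N+2$ intervals of monotonicity. Lemma \ref{plane}(i) and \eqref{ham}
give
\[
0<\bigl|F(\varphi(-\infty))-F(\varphi(+\infty))\bigr|
=|c|\int_\R\varphi'^2\le|c|K\int_\R|\varphi'|\le 2|c|KM(N+2).
\]
The limits $\varphi(\pm\infty)$ belong to the finite set of zeros of $f$ in
$[-M,M]$. These inequalities therefore force $|c|\ge c_0$, with $c_0>0$
independent of $c$ and $\varphi$. So for $0<|c|<c_0$ the connected set
$\omega_c(u)$ consists of zeros of $f$, and hence is a single zero $\gamma$.

Suppose that $\gamma$ is unstable. Then it is a strict local minimum point of
$F$, and $(\gamma,0)$ is a center for $\psi''+f(\psi)=0$. Take a periodic
solution $\psi$ with $\min\psi<\gamma<\max\psi$ and with amplitude so small
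that $\psi$ is an admissible wave of speed $0$. Since
$u(\cdot+ct,t)\to\gamma$ locally uniformly, the number of zeros of
$u(\cdot,t)-\psi$ tends to infinity. This contradicts Lemma \ref{finite}.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

We prove the statements for $x>0$ and every sufficiently small $c>0$. Those
for $x<0$ follow by reflection.

Fix $c_1\in(0,c_0)$ and let $0<\sigma<c_1$. By Lemma \ref{slow},
$u\notin\cB$ on the rays $x=\sigma t$ and $x=c_1t$ for large $t$. Applying
Lemma \ref{zero} to $u-\beta$ for each $\beta\in\cB$, we see that
\[
\#\{x\in(\sigma t,c_1t):\ u(x,t)\in\cB\}
\]
has a constant value $n(\sigma)$ for large $t$. The function $n$ is monotone,
integer valued, and at most $N$. It is therefore constant on $(0,2c]$ for
every sufficiently small $c>0$. Fix such a $c$. Then for each
$\sigma\in(0,c)$ there is $T\ge1$ such that $u$ takes no value in $\cB$ on the
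sector
\[
S:=\{(x,t):\ t\ge T,\ \sigma t\le x\le2ct\}.
\]
So $u(S)$ lies in one component $J$ of $(-M,M)\setminus\cB$. The limits of $u$
along the two sides of $S$ are stable zeros, and thus also lie in $J$. Since
$J$ contains no unstable zero, it contains only one zero of $f$. Both limits
are therefore equal to $\gamma^+:=\lim_{t\to\infty}u(2ct,t)$, which does not
depend on $\sigma$, and
\[
(s-\gamma^+)f(s)<0\qquad(s\in J\setminus\{\gamma^+\}).
\]
Hence $F\le F(\gamma^+)$ on $J$, which proves (i).

For (ii), take $\sigma=c/2$. The values of $u$ on the boundary of $S$ lie in a
compact interval $[a,b]\subset J$ containing $\gamma^+$. As
$f(a)\ge0\ge f(b)$, comparison with the constants $a,b$ gives
$u(S)\subset[a,b]$. Since also $f'(\gamma^+)<0$, the function $w:=u-\gamma^+$
solves \eqref{lin} in $S$ with $q\le-\kappa$ for some $\kappa>0$. Choose
$\lambda>0$ with $\lambda+2c\lambda+\lambda^2\le\kappa$, and set
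\[
\bar w:=2Me^{\lambda T}
\bigl(e^{-\lambda t}+e^{-\lambda(x-ct/2)}+e^{-\lambda(2ct-x)}\bigr).
\]
Then $\bar w_t\ge\bar w_{xx}-\kappa\bar w$ in $S$, and $\bar w\ge2M\ge|w|$ on
the boundary of $S$. The maximum principle gives $|w|\le\bar w$ in $S$. In
particular, for some $C_1,\mu>0$ and all large $t$,
\[
|w(x,t)|\le C_1e^{-2\mu t}\qquad(|x-ct|\le1).
\]
Taylor's formula with step $h=e^{-\mu t}$ now yields
\[
|u_x(ct,t)|\le 2C_1e^{-2\mu t}/h+Kh=(2C_1+K)e^{-\mu t}.
\]
This proves (ii) for large $t$, and hence for all $t\ge1$ with a suitable $C$.
\qed

\section{Weighted energy and the proofs of the quasiconvergence
results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\gamma^\pm,c,\mu$ from Proposition \ref{prop}. Replacing $x$ by $-x$ if
necessary, we may assume that $F(\gamma^+)\le F(\gamma^-)$. Let
$0<\e<\min\{c,\mu/(2c)\}$. Below, $C$ denotes constants independent of $\e$
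and $t\ge1$. Define
\[
G:=\tfrac12u_x^2+F(\gamma^+)-F(u),\qquad
\rho:=e^{\e(x-\e t)},\qquad
E(t):=\int_{-ct}^{ct}\rho\,G\,dx,
\]
and let $D:=\partial_t+\e\partial_x$. Since $D\rho=0$, $\rho_x=\e\rho$, and
$Du=u_{xx}+\e u_x+f(u)$, we have
\[
D(\rho G)=\rho\bigl(u_x(Du)_x-f(u)Du\bigr)=(\rho\,u_xDu)_x-\rho\,(Du)^2.
\]
Integration in $x$ gives
\begin{align*}
E'(t)+\int_{-ct}^{ct}\rho\,(Du)^2\,dx
={}&\rho\bigl((c-\e)G+u_xDu\bigr)\big|_{x=ct}\\
&+\rho\bigl((c+\e)G-u_xDu\bigr)\big|_{x=-ct}.
\end{align*}
On both rays, Proposition \ref{prop}(ii) shows that $|u_xDu|\le Ce^{-\mu t}$
and $G\le Ce^{-\mu t}$; on the left ray the second bound uses
$F(\gamma^+)\le F(\gamma^-)$. Also, $\rho\le e^{\e ct}\le e^{\mu t/2}$ there.
The right-hand side is thus at most $Ce^{-\mu t/2}$. As $E(1)\le C$, we obtain
\begin{equation}\label{en}
\int_1^\tau\!\!\int_{-ct}^{ct}\rho\,(Du)^2\,dx\,dt\le C-E(\tau)
\qquad(\tau>1).
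\end{equation}

By Proposition \ref{prop}(i), for large $\tau$ we have $G(x,\tau)\ge0$ when
$\e\tau/2\le x\le c\tau$. Since $G$ is bounded,
\[
E(\tau)\ge-C\int_{-\infty}^{\e\tau/2}e^{\e(x-\e\tau)}\,dx
=-\frac C\e\,e^{-\e^2\tau/2}.
\]
Letting $\tau\to\infty$ in \eqref{en}, with $\e$ fixed, we find
\[
\int_1^\infty\!\!\int_{-ct}^{ct}e^{\e(x-\e t)}(u_t+\e u_x)^2\,dx\,dt\le C.
\]
Now let $\e\to0$. Fatou's lemma gives \eqref{diss}.

Since $u_t$ is uniformly continuous, \eqref{diss} implies that
$u_t(\cdot,t)\to0$ locally uniformly. Hence every $\varphi\in\omega(u)$ is a
steady state. If $\varphi$ is nonconstant, Lemma \ref{crit} with speed $0$
shows that it is monotone near $\pm\infty$. It then has limits there, and
$\varphi'\to0$ because $\varphi''$ is bounded. So $\varphi$ is a ground state
or a standing wave. Finally, the union of the trajectories of the elements of
$\omega(u)$ is a continuous image of the connected set $\R\times\omega(u)$.
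It meets no nonstationary periodic orbit, so it lies in a single chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to verify (SI). Let $\xi$ solve $\dot\xi=f(\xi)$,
$\xi(0)=\theta_0$. On any interval $[0,T]$ on which $\xi$ exists, $u-\xi$
solves an equation \eqref{lin}. By comparison, $|u-\xi|$ is at most a constant
times the solution of the heat equation with initial value $|u_0-\theta_0|$.
Hence $u(\pm\infty,t)=\xi(t)$. In particular, $\xi$ is bounded and global.
Being monotone, it converges to a zero $\theta$ of $f$. An unstable zero can
be the limit only of the constant solution, and $\theta_0$ is not an unstable
zero. Therefore $\theta$ is stable, and (SI) holds with $\theta^\pm=\theta$.
\end{proof}

\end{document}
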